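# Divergent eigenfunction expansions for Schrödinger operators with bounded complex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge3$ we construct a closed manifold and an arbitrarily small smooth complex potential $V$ such that the eigenfunction expansion of $-\Delta+V$ fails to converge however its terms are ordered and grouped. The dimension is optimal. We prove the same for $-\Delta+|x|^2+V$ on $\mathbb R^d$, $d\ge2$, with $\|V\|_\infty<1+\varepsilon$. Here both the dimension and the constant 1 are optimal. For the one-dimensional oscillator we solve the bounded-potential problem of Adduci and Mityagin.

## 1. Introduction

Let $H$ be the Laplacian on a closed manifold or the oscillator $-\Delta+|x|^2$ on $\mathbb R^d$. Let $L=H+V$, where $V$ is a bounded complex function. The spectrum of $L$ is discrete, and its root vectors are complete by Keldysh's theorem [Ma, §4]. The basic question is whether every $f\in L^2$ can be expanded in them.

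Write $R(\zeta)=(\zeta-L)^{-1}$. Let $P_\lambda$ be the Riesz projection of an eigenvalue $\lambda$, and put $P_\Sigma=\sum_{\lambda\in\Sigma}P_\lambda$ for finite $\Sigma\subset\operatorname{Sp}L$.

We say that $L$ has a **basis with brackets** if there are finite-dimensional $L$-invariant subspaces $\mathcal E_j$ such that every $f$ has a unique norm-convergent expansion $f=\sum f_j$ with $f_j\in\mathcal E_j$. This holds in particular if $\sum P_\lambda f$ converges to $f$ for all $f$ after some fixed reordering and grouping.

### Previous results

- If $H$ has $O(E)$ eigenvalues below $E$, then $L$ always has an unconditional basis with brackets. This is a case of the Markus–Matsaev theorem; see [Ma, §6], [Ag], [Sh]. It covers closed surfaces and the one-dimensional oscillator. In higher dimensions the general theory gives only Abel–Lidskii summability [Ag]. I know of no earlier example in which a bounded potential leaves no basis with brackets.

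- For the one-dimensional oscillator, Adduci and Mityagin [AM] obtained a Riesz basis of root vectors when $V\in L^p$, $2\le p<\infty$, or $\|V\|_\infty<1$. They gave abstract counterexamples of norm 1, but none that is a potential. Mityagin and Siegl treated singular potentials [MS1, MS2]. Unbounded potentials such as $ix$ destroy the basis property [MSV]. The case of general $V\in L^\infty$ is recorded as open in [MSV].

- For the oscillator with $d\ge2$, the natural spectral clusters form a Riesz basis of subspaces if $\|V\|_\infty<1$ [MoS], or if $V\in L^r$ with $d/2<r<\infty$ [MS3]. The paper [MS3], of May 2026, lists the case $\|V\|_\infty\ge1$ as open.

### New results

When the spectrum is real, put
$$\mathfrak m(E)=\inf\{\|P_\Sigma\|:\ \Sigma\text{ finite},\ \Sigma\supset \operatorname{Sp}L\cap(-\infty,E]\}.$$

**Theorem A.** *Let $d\ge3$. There are a smooth metric on $S^2\times\mathbb T^{d-2}$ and a smooth complex potential $V$ such that $-\Delta+V$ has real spectrum and no basis with brackets. Moreover, $\mathfrak m(E)\ge cE^{1/16}$ for large $E$. The metric can be taken arbitrarily $C^\infty$-close to the standard one, and $V$ arbitrarily $C^\infty$-small.*

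**Theorem B.** *Let $d\ge2$ and $\varepsilon>0$. There is a smooth $V$ on $\mathbb R^d$, bounded with all its derivatives and with $\|V\|_\infty<1+\varepsilon$, such that $-\Delta+|x|^2+V$ has real spectrum and no basis with brackets. Moreover, $\mathfrak m(E)$ grows faster than every power of $E$.*

By the results above, the dimensions in both theorems and the constant 1 cannot be lowered.

**Theorem C.** *Let $b\in L^\infty(\mathbb R)$ and $L=-d^2/dx^2+x^2+b$.*

*(a) The following are equivalent:*

1. *There is a Riesz basis of root vectors.*
2. *There is a Schauder basis of root vectors.*
3. *$\sup_\lambda\|P_\lambda\|<\infty$.*
4. *The distances between distinct eigenvalues have a positive lower bound.*

*(b) These conditions hold, whatever the size of $b$, if*
$$\lim_{X\to\infty}\frac1X\int_{-X}^X|b(x+s/X)-b(x)|\,dx=0\qquad\text{for every }s>0.\tag{1}$$
*In this case all but finitely many eigenvalues are simple.*

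*(c) They fail for some smooth $b$ with $\|b\|_\infty=1$ and $b(-x)=\overline{b(x)}$, for which all eigenvalues are real and simple.*

Condition (1) holds for every bounded $b$ that is uniformly continuous, or periodic, or has variation $o(X^2)$ on $[-X,X]$. An example is $ig\operatorname{sgn}x$ with any $g$.

Taking $V(x)=b(x_1)$ with $b$ from (c) shows that the Riesz property of [MS3] fails at norm exactly 1 in every dimension. Indeed, on the ground state of the remaining variables the cluster projections restrict to the one-dimensional projections, whose norms are unbounded.

The examples in Theorems A and B use potentials whose Fourier modes lie on one side, so that the spectrum does not move. This device goes back to Gasymov [Ga] and Guillemin–Uribe [GU]. A fixed part of the potential couples long ladders of eigenfunctions with equal or nearly equal eigenvalues. Very small random terms link each ladder to the next, and the ladders amplify these links. Every large finite set of eigenvalues must cut the resulting infinite chain somewhere.

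Throughout, $h_n$ are the normalized Hermite functions. Inner products are linear in the first argument.

## 2. Triangular potentials

Let $\Gamma$ be $\mathbb Z$, or $\mathbb Z^2$ with the lexicographic order. Suppose that an orthogonal decomposition $\bigoplus_{\nu\in\Gamma}\mathcal H_\nu$ reduces a self-adjoint operator $H$ with compact resolvent $R_0$. Vectors in $\mathcal H_\nu$ have *charge* $\nu$. An operator has charge $\nu$ if it maps each $\mathcal H_\mu$ into $\mathcal H_{\mu+\nu}$.

In this section $V$ is an absolutely norm-convergent sum of operators of positive charge, and $L=H+V$.

**Lemma 1.** *$L$ and $H$ have the same eigenvalues with the same algebraic multiplicities, and $R(\zeta)-R_0(\zeta)$ strictly raises the charge.*

*Proof.* Let $\Gamma=\mathbb Z$, and let $\Pi_m$ project onto the charges $\le m$. The operator $T=VR_0(\zeta)$ is compact, so $\|\Pi_mT\|\to0$ as $m\to-\infty$. If $u=wTu$, then $\Pi_mu=w\Pi_mT\Pi_{m-1}u$. Hence $\Pi_mu=0$ for very negative $m$, and by induction for all $m$.

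Thus $T$ is quasinilpotent and $R=R_0\sum_{j\ge0}T^j$. The ranks of the Riesz projections are constant along $H+wV$, $0\le w\le1$.

This argument did not use self-adjointness. For $\mathbb Z^2$, apply it first to the terms of $V$ whose first charge is zero, and then to the rest. ∎

Compression to an interval of charges is multiplicative on operators that do not lower the charge. Therefore:

> The compressions of $R(\zeta)$ and $P_\Sigma$ to an interval of charges are the resolvent and the spectral projection of the compression of $L$.

We shall use random potentials
$$V=V^\circ+\sum_i t_iU_i .\tag{2}$$
The $U_i$ are smooth functions of positive charge. The $t_i$ are independent and uniformly distributed in complex discs $|t_i|\le\delta_i$. There are two kinds of terms.

- *Linking terms* $U_N$, $N\ge N_0$, have $C^r$ norms that grow polynomially in $N$ for each $r$. For them we take $\delta_N=\delta e^{-\log^2N}$.
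- *Jordan terms* are those required by the next lemma. For the $i$-th one we take the radius $\delta2^{-i}/(1+\|U_i\|_{C^i})$.

The series in (2) is then $O(\delta)$ in every $C^r$. All estimates below are uniform in the $t_i$.

**Lemma 2.** *Suppose that each eigenspace of $H$ has an orthonormal basis $e_1,\dots,e_r$ of strictly increasing charges. Suppose that for each consecutive pair some $U_i$ has charge equal to the difference of their charges and satisfies $\langle U_ie_j,e_{j+1}\rangle\ne0$. Then almost surely every root space of $L$ is a single Jordan block.*

*Proof.* By Lemma 1, the vectors $P_\lambda e_j=e_j+(\text{higher charges})$ form a basis of the root space. In this basis $\mathcal N=(L-\lambda)P_\lambda$ is strictly triangular, with subdiagonal entries $\langle\mathcal Ne_j,e_{j+1}\rangle$. Counting charges gives
$$\partial_{t_i}\langle\mathcal Ne_j,e_{j+1}\rangle=\frac1{2\pi i}\oint(\zeta-\lambda)\langle RU_iRe_j,e_{j+1}\rangle\,d\zeta=\langle U_ie_j,e_{j+1}\rangle\neq0 .$$
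So each of these countably many entries is almost surely nonzero. ∎

**Lemma 3.** *If every root space is a single Jordan block and $\mathfrak m(E)\to\infty$, then $L$ has no basis with brackets.*

*Proof.* The partial-sum projections $Q_n$ of such a basis are uniformly bounded and commute with $R(\zeta)$. An idempotent commuting with a single Jordan block is 0 or 1. By completeness of the root vectors, $Q_n=P_{\Sigma_n}$ for finite sets $\Sigma_n$ increasing to $\operatorname{Sp}L$. This contradicts $\mathfrak m(E)\to\infty$. ∎

**Lemma 4.** *Let $D\subset\mathbb R$ be countable. Let $H'$ be $-d^2/ds^2$ on the circle or $-d^2/ds^2+s^2$ on the line. For a dense set of real smooth $q$ supported in $[0,1]$, the eigenvalues $\nu_j$ of $H'+q$ are simple and satisfy $\nu_i-\nu_j\notin D$ for $i\ne j$.*

*Proof.* Each condition $\nu_i-\nu_j\neq c$ is open. Two orthonormal real eigenfunctions $u,v$ cannot satisfy $u^2=v^2$ on $[0,1]$. Otherwise $u=\pm v$ on a subinterval, and hence everywhere. So some variation $\dot q$ has $\int\dot q\,(u^2-v^2)\ne0$.

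By first-order perturbation theory, small variations can split any double eigenvalue and then change the difference of two simple ones. Each condition is therefore dense, and Baire's theorem applies. ∎

**Adding dimensions.** Suppose that $L$ satisfies the hypotheses of Lemma 3. Apply Lemma 4 with $D=\operatorname{Sp}L-\operatorname{Sp}L$. Then $L\otimes1+1\otimes(H'+q)$ is the orthogonal sum of the operators $L+\nu_j$, whose spectra are disjoint. It inherits the Jordan block property and, up to a shift of $E$, the lower bound on $\mathfrak m$.

It therefore suffices to verify the hypotheses of Lemma 3, with the stated rates, for $d=3$ in Theorem A and $d=2$ in Theorem B.

## 3. Proof of Theorem A

### 3.1. The metric

Let $I=[\pi/4,3\pi/4]$. Choose a nonzero real $w\in C_c^\infty(\operatorname{int}I)$ with $|w|<1$ and $w(\pi-\theta)=-w(\theta)$. It may be arbitrarily small. Give $S^2\times S^1$ the metric
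$$d\theta^2+F(\theta)^2d\phi^2+ds^2,\qquad F^{-2}=\sin^{-2}\theta+w(\theta).$$
Let $H=-\Delta+q(\theta)$, where $q$ is real, smooth, small and supported in $I$. The potential in Theorem A will be $q+V$, with $V$ of the form (2).

Conjugate by $F^{1/2}$, and give $d\phi$ and $ds$ total mass one. Then $H$ acts on $u(\theta)e^{i(m\phi+ks)}$ as $A_m+k^2$, where
$$A_m=-\frac{d^2}{d\theta^2}+\frac{m^2-1/4}{\sin^2\theta}-\frac14+m^2w+p .$$
Here $p$ is real, smooth, supported in $I$ and independent of $m$.

Denote the simple eigenvalues of $A_m$, in increasing order, by $\lambda(\ell,m)$, $\ell=|m|,|m|+1,\dots$. They equal $\ell(\ell+1)$ when $w=p=0$. Let $u_{\ell,m}=u_{\ell,-m}$ be real normalized eigenfunctions, and put
$$e_{\ell,m,k}=u_{\ell,m}(\theta)e^{i(m\phi+ks)}.$$

We choose $q$ so that the numbers $\lambda(\ell,m)$, $0\le m\le \ell$, are pairwise incongruent modulo 1. The proof of Lemma 4 applies. Indeed, suppose that $u_{\ell,m}^2=u_{\ell',m'}^2$ on $I$. Comparing the equations near an endpoint of $I$, where $w=0$, gives $m=m'$ and then $\ell=\ell'$.

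With this choice, each eigenspace of $H$ is spanned by the vectors $e_{\ell,\pm m,\pm k}$ for a single triple $(\ell,m,k)$.

Fix a nonzero $\chi\in C_c^\infty(\operatorname{int}I)$ with $\chi\ge0$.

**Lemma 5.** *Fix $C_0$. The following hold uniformly for large $\ell$ and $1\le m\le C_0\ell^{5/8}$.*

*(a) With $c_0=\frac1\pi\int p$ and $c_1=\frac1{4\pi}\int w^2>0$,*
$$\lambda(\ell,m)=\ell(\ell+1)+c_0+c_1\frac{m^4}{\ell^2}+O(\ell^{-1/4}).$$
*All other eigenvalues of $A_m$ are at distance at least $\ell/2$ from this one.*

*(b) $\|u_{\ell,m}\|_{C^r(I)}=O(\ell^r)$ for each $r\ge0$.*

*(c) $|\int\chi\,u_{\ell,m}u_{\ell,m+2}|\ge c$. Also, $\int\chi\,u_{\ell,m}^2u_{\ell',m'}^2\ge c$ for any two such pairs $(\ell,m)$, $(\ell',m')$.*

*Proof.* Replace $m^2w+p$ by $\sigma(m^2w+p)$, where $0\le\sigma\le1$. Consider $\lambda=\omega^2-\frac14$ with $|\omega-\ell-\frac12|\le\frac12$. The equation is $u''+\kappa^2u=0$, where
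$$\kappa^2=\kappa_0^2-\sigma(m^2w+p),\qquad \kappa_0^2=\omega^2-\frac{m^2-1/4}{\sin^2\theta}.$$

On $I$, write $u=A\kappa^{-1/2}\cos\psi$ and $u'=-A\kappa^{1/2}\sin\psi$. Then
$$\psi'=\kappa-\frac{\kappa'}{2\kappa}\sin2\psi,\qquad \frac{A'}A=\frac{\kappa'}{2\kappa}\cos2\psi .$$
Here $\kappa\sim\ell$, while $\kappa'/\kappa$ and its derivative are $O(\ell^{-3/4})$. So $A$ is constant up to a factor $1+o(1)$. One integration by parts shows that increments of $\psi$ equal $\int\kappa+O(\ell^{-7/4})$.

For $\sigma=0$, the solution regular at 0 is $u=\sqrt{\sin\theta}\,\mathsf P^{-m}_{\omega-1/2}(\cos\theta)$. Put $\Theta=\frac\pi2(\omega-\frac12-m)$. By [DLMF, 14.5.1–2], the vector $(u,-u')$ at $\pi/2$ is proportional to $(\cos\Theta,\Omega\sin\Theta)$, where
$$\Omega=2\prod_\pm\frac{\Gamma(\frac{\omega\pm m}2+\frac34)}{\Gamma(\frac{\omega\pm m}2+\frac14)}=\kappa_0(\pi/2)\,\bigl(1+O(\ell^{-2})\bigr).$$
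The equation does not depend on $\sigma$ outside $I$. So for every $\sigma$ the solution regular at 0 has phase
$$\psi(\theta)=\Theta-\int_{\pi/4}^{\pi/2}\kappa_0+\int_{\pi/4}^\theta\kappa+O(\ell^{-7/4})\pmod\pi.\tag{3}$$
By reflection, the solution regular at $\pi$ has phase $-\Theta+\int_{\pi/2}^{3\pi/4}\kappa_0+O(\ell^{-7/4})$ at $3\pi/4$. At an eigenvalue, therefore,
$$2\Theta+\int_I(\kappa-\kappa_0)\in\pi\mathbb Z+O(\ell^{-7/4}).$$

Expand the square roots and use $\int w=\int w/\sin^2\theta=0$. This gives
$$\int_I(\kappa-\kappa_0)=-\frac\pi{2\omega}\Bigl(\sigma c_0+\sigma^2c_1\frac{m^4}{\omega^2}\Bigr)+O\Bigl(\frac{m^2}{\ell^3}+\frac{m^6}{\ell^5}\Bigr).$$
Hence
$$\omega-\ell-\tfrac12=\frac1{2\omega}\Bigl(\sigma c_0+\sigma^2c_1\frac{m^4}{\omega^2}\Bigr)+O(\ell^{-5/4})=O(\ell^{-1/2}).$$
In particular, no eigenvalue crosses the ends of the window as $\sigma$ varies. The window thus contains exactly one eigenvalue, and its index is $\ell$. Taking $\sigma=1$ and multiplying by $\omega+\ell+\frac12$ proves (a).

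On $I$ the normalized eigenfunction is $u=a(\cos\psi+o(1))$, with a constant $a>0$. Clearly $a\le C$. For a lower bound, put $\mathcal E=u'^2+\kappa_0^2u^2$ on $(0,\pi/4]$. There we have
$$\mathcal E(0+)=0,\qquad \mathcal E'=(\kappa_0^2)'u^2\ge0,\qquad \kappa_0^2+(\kappa_0^2)'\ge\omega^2 .$$
Consequently
$$\omega^2\int_0^{\pi/4}u^2\le\int_0^{\pi/4}(\mathcal E+\mathcal E')\le2\mathcal E(\pi/4)\le Ca^2\omega^2 .$$
The same holds near $\pi$, so $a\ge c$. The differential equation now gives (b).

By (3), replacing $m$ by $m+2$ changes $\psi$ by $o(1)$ modulo $\pi$, uniformly on $I$. This gives the first bound in (c). The second follows because $|\cos\psi|<\eta$ only on a set of measure $O(\eta)+o(1)$. ∎

### 3.2. The ladders and the potential

We use the greedy approximation by sums of two squares, as in the theorem of Bambah and Chowla. Put $T_N=100N^{4/3}$. Let $\ell_N$ be the largest integer with $\ell_N(\ell_N+1)\le T_N-1$, and set
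$$k_N=\bigl\lfloor\sqrt{T_N-\ell_N(\ell_N+1)}\bigr\rfloor\ge1,\qquad E_N=\ell_N(\ell_N+1)+k_N^2 .$$
Then $0\le T_N-E_N\le10N^{1/3}$ for large $N$. Writing $\ell=\ell_N\sim10N^{2/3}$, we obtain $E_{N+1}-E_N\asymp\ell^{1/2}$.

Let $a=a_N$, and then $b=b_N$, be the least odd positive integers such that
$$E_{N+1}\le E_N+c_1a^4/\ell_N^2\le E_{N+1}+c_1b^4/\ell_{N+1}^2 .$$
Then $a\asymp\ell^{5/8}$. The gap in the first inequality is $O(\ell^{-1/8})$, so $b\le\ell^{1/2}$.

The $N$-th *ladder* is the set of eigenvalues
$$\Lambda_N=\{\alpha_N(m):m=1,3,\dots,a_N\},\qquad \alpha_N(m)=\lambda(\ell_N,m)+k_N^2 .$$
Put $J=\lceil\log^2N\rceil$, $\alpha=\alpha_N(a)$, and $\beta_j=\alpha_{N+1}(b+2j)\in\Lambda_{N+1}$ for $0\le j\le J$. Lemma 5(a) gives
$$|\alpha_N(m+2)-\alpha_N(m)|\le C\ell^{-1/8}\qquad(1\le m\le a),\tag{4}$$
$$|\alpha-\alpha_N(a-2j)|\ge c\ell^{-1/8}\qquad(1\le j\le J),\tag{5}$$
$$|\alpha-\beta_j|\le C\ell^{-1/4}\qquad(0\le j\le J).\tag{6}$$

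Give $e_{\ell,m,k}$ the charge $(k,m)$, ordered lexicographically. In (2) take
$$V^\circ=\eta\chi e^{2i\phi},\qquad U_N=\chi\,\overline{e_{\ell_N,-a,-k_N}}\;e_{\ell_{N+1},b,k_{N+1}} .$$
As Jordan terms take $\chi\bar e_je_{j+1}$ for all the consecutive pairs in Lemma 2.

By Lemma 5(b), the $U_N$ are uniformly bounded and their derivatives grow polynomially. Choose $\eta>0$ small, and then $\delta$ much smaller. Then $\|V\|_\infty\le1$, and in the range of Lemma 5,
$$|\langle Ve_{\ell,m,k},e_{\ell,m+2,k}\rangle|\ge c.\tag{7}$$
Every term of $V$ changes $m$ by an even number. To bound projections from below, we may therefore restrict to odd $m$.

### 3.3. Cutting a ladder

Suppose that $\Sigma$ contains some but not all of $\Lambda_N$. Then it contains exactly one of two neighbours $\alpha_N(m)$, $\alpha_N(m+2)$. Let $e=e_{\ell,m,k_N}$ and $e'=e_{\ell,m+2,k_N}$. Compress to these two charges. By (4) and (7),
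$$\|P_\Sigma\|\ge|\langle P_\Sigma e,e'\rangle|=\frac{|\langle Ve,e'\rangle|}{|\alpha_N(m+2)-\alpha_N(m)|}\ge c\,\ell_N^{1/8}.\tag{8}$$

### 3.4. Cutting between ladders

**Lemma 6.** *Almost surely, for all large $N$, there is no finite $\Sigma$ with*
$$\Lambda_N\subset\Sigma,\qquad\Lambda_{N+1}\cap\Sigma=\emptyset,\qquad\|P_\Sigma\|\le\ell_N.\tag{9}$$

*Proof.* Fix all the variables except $t_N$. Suppose that (9) holds at $t_N=t$ with a set $\Sigma_1$, and at $t_N=t+\tau$ with a set $\Sigma_2$, where $\tau\ne0$. We shall show that
$$|\tau|\le e^{-c\log^3N}.\tag{10}$$
The probability that (9) holds for some $\Sigma$ is then at most $(e^{-c\log^3N}/\delta_N)^2$. This is summable, so the Borel–Cantelli lemma completes the proof.

*Step 1: comparing the two projections.* Compress to $-k_N\le k\le k_{N+1}$. Let $Q_1,Q_2$ be the two compressed projections. Let $L_-$ and $L_+$ be the compressions of $L$ to the layers $k=-k_N$ and $k=k_{N+1}$. They do not depend on $t_N$. Write $R_\pm$ and $P_\Sigma^\pm$ for their resolvents and spectral projections.

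The compression of $U_N$ maps the first layer to the last and annihilates the other layers. So increasing $t_N$ by $\tau$ changes the compressed resolvent by exactly $\tau R_+U_NR_-$. Spectral projections of the same operator commute. Therefore $(1-Q_1)Q_2Q_1=\tau Y$, where
$$Y=(1-P^+_{\Sigma_1})\Bigl(\frac1{2\pi i}\oint_{\Sigma_2}R_+U_NR_-\,d\zeta\Bigr)P^-_{\Sigma_1}.$$
The contour consists of small circles around the points of $\Sigma_2$. In particular, $\|Y\|\le2\ell^3/|\tau|$.

Now restrict the input of $Y$ to $-a\le m\le-a+2J$, and project its output to $b\le m\le b+2J$. No factor of $Y$ lowers $m$, and $U_N$ raises it by exactly $a+b$. So this operation simply replaces $L_-$ and $L_+$ by their compressions to these two windows. We keep the same notation.

*Step 2: an upper bound.* The operator $L_-$ has an eigenvector $x=\sum_{j=0}^Jx_j$ with eigenvalue $\alpha$, where $x_j$ has $m=-a+2j$ and $x_0=e_{\ell_N,-a,-k_N}$. Indeed, by (5) we can solve for the $x_j$ successively, with
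$$\|x_j\|\le C\ell^{1/8}\sum_{i<j}\|x_i\|.$$
It follows that $\|x_j\|\le\ell^{j/7}$ for large $N$.

The eigenvalues of $L_+$ within distance $\ell/3$ of $\alpha$ are exactly the $\beta_j$. Let $\Pi$ be their total Riesz projection. Since $\|V\|_\infty\le1$, we have $\|R_+\|\le1$ on the circle $|\zeta-\alpha|=3$. Hence $\|\Pi\|\le3$, and the holomorphic function $(1-\Pi)R_+$ is bounded by 4 inside this circle.

Both $\Sigma_1$ and $\Sigma_2$ contain $\alpha$ and contain no $\beta_j$. So $y=R_+(\alpha)U_Nx$ is defined, and the residue theorem gives $\Pi Yx=\Pi y$. Thus
$$\|y\|\le C\bigl(\ell^3/|\tau|+1\bigr)\ell^{J/7}.\tag{11}$$

*Step 3: a lower bound.* Let $\pi_j$ project onto the charge $(k_{N+1},b+2j)$, and let $y_j=\pi_jy$. Then
$$(\alpha-H)y_j=f_j:=\pi_jV\sum_{i<j}y_i+U_Nx_j .$$
Put $e_j=e_{\ell_{N+1},b+2j,k_{N+1}}$, $s_j=|\langle y_j,e_j\rangle|$ and $s_{-1}=1$. Let $y_j^\perp$ be the part of $y_j$ orthogonal to $e_j$. We claim that
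$$s_j\ge\ell^{1/5}s_{j-1},\qquad\|y_j^\perp\|\le s_j/\ell\qquad(0\le j\le J).\tag{12}$$

Assume (12) for all smaller indices. Then, with constants independent of $j$,
$$c\,s_{j-1}\le|\langle f_j,e_j\rangle|\le\|f_j\|\le Cs_{j-1}.$$
For $j=0$ this is Lemma 5(b),(c). For $j\ge1$, the main term comes from the $e_{j-1}$-component of $y_{j-1}$ and is controlled by (7). The terms coming from $y_{j-1}^\perp$ and from $y_i$ with $i\le j-2$ have total size $O(\ell^{-1/5}s_{j-1})$. Finally, $s_{j-1}\ge\ell^{j/5}$, so $\|U_Nx_j\|\le C\ell^{-2/35}s_{j-1}$.

Now (6) gives $s_j\ge c\ell^{1/4}s_{j-1}$, and Lemma 5(a) gives $\|y_j^\perp\|\le Cs_{j-1}/\ell$. This proves (12).

So $\|y\|\ge\ell^{J/5}$. Comparison with (11) gives $|\tau|\le C\ell^{3-2J/35}$, which implies (10). ∎

### 3.5. Conclusion

Fix a realization for which Lemmas 2 and 6 hold. Let $\Sigma$ be a finite set containing all eigenvalues up to a large $E$. Let $N$ be the largest index with $\Lambda_N\subset\Sigma$. Then $\ell_N\ge cE^{1/2}$.

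Either $\Sigma$ cuts $\Lambda_{N+1}$ or it misses $\Lambda_{N+1}$ entirely. By (8) in the first case and Lemma 6 in the second, $\|P_\Sigma\|\ge cE^{1/16}$. Lemma 3 now proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. Eigenfunction estimates

On $\mathbb R^2$ write $z=re^{i\theta}$, and let $H=-\Delta+r^2$. The eigenspace of $\lambda_n=2n+2$ has the orthonormal basis
$$e_{n,m}=(-1)^k\sqrt{\frac{k!}{\pi(k+|m|)!}}\;r^{|m|}L_k^{|m|}(r^2)e^{-r^2/2}e^{im\theta},\qquad n=2k+|m| .$$
The charge is $m$. Every $u$ in this eigenspace satisfies
$$\|u\|_\infty\le C\|u\|,\qquad\|(1+r^2)^{-1}u\|\le C(1+n)^{-1/12}\|u\|.\tag{13}$$

The first bound is in [KT]. For the second, write $u=\sum c_jh_j(x_1)h_{n-j}(x_2)$. On the terms with $j\ge n/2$, bound the weight by $(1+x_1^2)^{-1}$. Then use orthogonality in $x_2$ and the classical bound $\|h_j\|_\infty\le C(1+j)^{-1/12}$ (see [AM]). The other terms are symmetric.

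Let $S$ be multiplication by $e^{2i\theta}$. The identities $L_k^m=L_k^{m+1}-L_{k-1}^{m+1}$ and $L_{k-1}^{m+2}=\sum_{i<k}L_i^{m+1}$, together with orthogonality, give
$$\langle Se_{n,m},e_{n,m+2}\rangle=\sqrt{\frac{n+1-|m+1|}{n+1+|m+1|}}$$
for $m\ge0$. The case $m=-1$ is immediate, and $m\le-2$ follows by conjugation. Hence
$$\|Se_{n,m}-e_{n,m+2}\|^2\le\frac{2|m+1|}{n+1}.\tag{14}$$

Finally, the inequality $e^{-s/2}|L_k^{|m|}(s)|\le L_k^{|m|}(0)$ [DLMF, 18.14.8] gives
$$|e_{n,m}|\le(\sqrt n\,r)^{|m|}.\tag{15}$$

### 4.2. The potential and its damping

Fix $g\in(1,1+\varepsilon)$ and a nonzero radial $\chi\in C_c^\infty(\mathbb R^2)$ with $\chi\ge0$. In (2) take
$$V^\circ=\frac{gz^2}{1+|z|^2},\qquad U_N=r_N^{-3}\,z\,\chi(z/r_N),\qquad r_N=N^{-11/20}.$$
Take the Jordan terms $\chi\,\bar e_{n,m}e_{n,m+2}$. Note that $\|U_N\|_{L^1}\le C$. For small $\delta$ we have $\|V\|_\infty<1+\varepsilon$.

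Write $V=V_1+V_2$ according to charge. For $0<\rho\le1$ define the damped operator
$$L_\rho=H+\rho V_1+\rho^2V_2=H+g\rho^2S+W_\rho,\qquad|W_\rho|\le\frac C{1+r^2}.$$
On any finite interval of charges, $L_\rho$ is conjugate to $L$ by the diagonal operator $\rho^m$. So its resolvent satisfies
$$\pi_{m'}R_\rho(\zeta)\pi_m=\rho^{m'-m}\,\pi_{m'}R(\zeta)\pi_m,\tag{16}$$
where $\pi_m$ projects onto charge $m$.

For large $N$ put
$$K=\lceil\log^3N\rceil,\qquad J=K^3,\qquad\gamma=1-1/J,\qquad\xi=\zeta-(2N+3).$$
Thus $\lambda_N$ and $\lambda_{N+1}$ correspond to $\xi=-1$ and $\xi=1$.

Let $d(\zeta)=\operatorname{dist}(\zeta,2\mathbb Z)$, and suppose that $|\xi|\le2$ and $d(\zeta)\ge1$. By (13) and Cauchy–Schwarz,
$$\|W_\rho R_0(\zeta)\|\le CN^{-1/12},\qquad \|R_0(\zeta)\|_{L^2\to L^\infty}\le C.$$
A Neumann series therefore gives
$$\|R_\rho(\zeta)\|+\|R_\rho(\zeta)\|_{L^2\to L^\infty}\le CJ\qquad\text{if }g\rho^2\le\gamma\,d(\zeta).\tag{17}$$
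The same bounds hold for the adjoint.

### 4.3. A matrix element that is rarely small

From now on fix $\rho$ by $g\rho^2=\gamma$. Let $n$ be the even member and $n'$ the odd member of $\{N,N+1\}$. Set
$$f=e_{n,-2J},\qquad f'=e_{n',2J+1},\qquad G(\xi)=(1-\xi^2/4)e^\xi ,$$
$$\Phi_N=\frac1{2\pi i}\oint_{|\xi+1|=1}G(\xi)^K\langle R_\rho(\zeta)f,f'\rangle\,d\zeta .$$
On this contour $d(\zeta)=1$. Also $|\xi|^2=-2\operatorname{Re}\xi$ there, so $|G|\le\exp(|\xi|^2/4+\operatorname{Re}\xi)\le1$.

**Lemma 7.** *Almost surely, $|\Phi_N|\ge e^{-K/2}$ for all large $N$.*

*Proof.* We compute $\partial\Phi_N/\partial t_N$. For $\zeta$ on the contour put
$$u=\sum_{j=0}^{J^2}\frac{\gamma^j\,e_{n,-2J+2j}}{(\zeta-\lambda_n)^{j+1}},\qquad u'=\sum_{j=0}^{J^2}\frac{\gamma^j\,e_{n',2J+1-2j}}{(\bar\zeta-\lambda_{n'})^{j+1}} .$$
All the coefficients have modulus at most 1. Use (13), (14) and $\gamma^{J^2}\le e^{-J}$. The sums telescope, and we get
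$$\|(\zeta-L_\rho)u-f\|+\|(\zeta-L_\rho)^*u'-f'\|\le N^{-1/12+o(1)}.$$
By (17), both $R_\rho f-u$ and $R_\rho^*f'-u'$ have supremum norm at most $N^{-1/12+o(1)}$. Since $\|U_N\|_{L^1}\le C$, it follows that
$$\langle R_\rho U_NR_\rho f,f'\rangle=\langle U_Nu,u'\rangle+O(N^{-1/12+o(1)}).$$

The pairing $\langle U_Nu,u'\rangle$ involves only the numbers $\langle U_Ne_{n,m},e_{n',m+1}\rangle$ with $m$ even. By (15), those with $m\ne0$ contribute $O(N^{-3/20})$ in total.

On the support of $U_N$ we have $Nr^2\to0$. There the Laguerre power series gives
$$e_{n,0}=\pm\pi^{-1/2}(1+o(1)),\qquad e_{n',1}=\pm(N/2\pi)^{1/2}z\,(1+o(1)).$$
Hence $\beta=\langle U_Ne_{n,0},e_{n',1}\rangle$ satisfies $|\beta|\asymp N^{-1/20}$. We obtain
$$\frac{\partial\Phi_N}{\partial t_N}=\rho\beta\gamma^{2J}D_N+O(N^{-1/12+o(1)}),\qquad D_N=\frac1{2\pi i}\oint_{|\xi+1|=1}\frac{G(\xi)^K\,d\xi}{(\xi^2-1)^{J+1}}.$$

Move the contour to the imaginary axis. Then
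$$D_N=\frac{(-1)^{J+1}}{2\pi}\int_{\mathbb R}\frac{(1+y^2/4)^Ke^{iKy}}{(1+y^2)^{J+1}}\,dy\sim\frac{(-1)^{J+1}}{2\sqrt{\pi J}} .$$
The asymptotic follows from the substitution $y=s/\sqrt J$ and dominated convergence, since $K/\sqrt J\to0$.

The main term of the derivative thus has modulus $N^{-1/20+o(1)}$. It dominates the error and does not depend on any $t_i$. With the other variables fixed, we therefore have
$$|\Phi_N(t)-\Phi_N(t')|\ge|t-t'|/N\qquad\text{for }|t|,|t'|\le\delta_N.$$
So the probability that $|\Phi_N|<e^{-K/2}$ is at most $(2Ne^{-K/2}/\delta_N)^2$. This is summable. ∎

### 4.4. Conclusion

Fix a realization for which Lemmas 2 and 7 hold. Define
$$x=\frac1{2\pi i}\oint_{|\xi+1|=1}G^KR(\zeta)f\,d\zeta,\qquad y=\frac1{2\pi i}\oint_{|\xi|=2}G^KR(\zeta)f\,d\zeta .$$
Let $\Pi$ project onto the charges $\le2J+1$, and put $\mathcal A=\rho^{-(4J+1)}$. By (16) and Lemma 7,
$$\|\Pi x\|\ge|\langle x,f'\rangle|=\mathcal A|\Phi_N|\ge \mathcal Ae^{-K/2}.$$

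We claim that $\|\Pi y\|\le CJ\mathcal Ae^{-K}$. On the circle $|\xi|=2$ we have $d(\zeta)\ge1$, with equality only at $\xi=\pm2$. These are zeros of $G$. On fixed small arcs around them $|G|\le e^{-1}$, while $\|\Pi Rf\|\le CJ\mathcal A$ by (16) and (17).

On the rest of the circle, $|G|\le2e^2$ and $d(\zeta)\ge1+2\eta$ for a fixed $\eta>0$. Put $\kappa=\min(g,1+\eta)>1$, and define $\tilde\rho\le1$ by $g\tilde\rho^2=\kappa$. Applying (16) and (17) with $\tilde\rho$ gives
$$\|\Pi Rf\|\le CJ\tilde\rho^{-(4J+1)}\le CJ\mathcal A\kappa^{-2J}.$$
Since $(2e^2)^K\kappa^{-2J}\le e^{-K}$ for large $N$, the claim follows.

Now let $\Sigma$ be finite, with largest element $\lambda_N$. Then $x=P_\Sigma y$. Since $P_\Sigma$ does not lower the charge, $\Pi x=\Pi P_\Sigma\Pi y$. Hence, for large $N$,
$$\|P_\Sigma\|\ge\frac{e^{K/2}}{CJ}\ge\exp\bigl(\tfrac13\log^3N\bigr).$$
Lemma 3 now proves Theorem B. ∎

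## 5. Proof of Theorem C

Let $H=-d^2/dx^2+x^2$ and $M=\|b\|_\infty$. Put $X=\sqrt{2n+1}$. The Plancherel–Rotach formula [Sz, Theorem 8.22.9] gives, for fixed $j$ and locally uniformly in $\theta\in(0,\pi)$,
$$h_{n+j}(X\cos\theta)=\Bigl(\frac2{\pi X\sin\theta}\Bigr)^{1/2}\bigl(\cos(S_n(\theta)+j\theta)+o(1)\bigr).\tag{18}$$
Here $S_n(\theta)=\frac{X^2}2(\theta-\sin\theta\cos\theta)-\frac\pi4$. In particular, the mass of $h_{n+j}$ outside $|x|\le(1-\varepsilon)X$ has a limit as $n\to\infty$, and this limit tends to 0 with $\varepsilon$.

### 5.1. Limit operators

We use the standard method of limit operators. In the basis $(h_{n+j})_j$, the operator $L-2n$ has the matrix $D+B_n$, where
$$D=\operatorname{diag}(2j+1),\qquad (B_n)_{jk}=\langle bh_{n+k},h_{n+j}\rangle.$$
Extend $B_n$ by zero to $\ell^2(\mathbb Z)$. The added eigenvalues tend to $-\infty$ and play no role.

Every sequence $n\to\infty$ has a subsequence along which $B_n$ converges weakly to some $B$. Since $D$ has compact resolvent, $(\zeta-D)^{-1/2}B_n(\zeta-D)^{-1/2}$ then converges in norm. The Neumann series at $\zeta=i(M+1)$ shows that $D+B_n\to D+B$ in the norm resolvent sense.

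So on bounded sets the eigenvalues converge with their algebraic multiplicities. The resolvents converge locally uniformly off $\operatorname{Sp}(D+B)$.

**Lemma 8.** *The algebraic multiplicities of $L$ are bounded. For every $\eta>0$, the resolvent is uniformly bounded on the set $\operatorname{dist}(\zeta,\operatorname{Sp}L)\ge\eta$.*

*Proof.* A sequence of points violating either statement must eventually lie in the strip $|\operatorname{Im}\zeta|\le M+1$ and have $\operatorname{Re}\zeta\to+\infty$. Shift the points by even integers into a bounded set, and pass to a limit point and a limit operator.

In the first case, the limit operator would have an eigenvalue of infinite multiplicity. In the second, the limit point is outside its spectrum, so the resolvents stay bounded. Both conclusions are contradictions. ∎

### 5.2. Proof of (a)

The implication 1 ⇒ 2 is trivial. Under condition 2, each $P_\lambda$ is a sum of boundedly many coordinate projections of the basis. So 2 ⇒ 3.

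**4 ⇒ 1.** Suppose the eigenvalues are separated by $\eta\le1$. Around each $\lambda$, one of the circles of radius $\eta/6$ and $\eta/3$ stays at distance at least $\eta/12$ from both $\operatorname{Sp}L$ and $\operatorname{Sp}H$. Call it $C_\lambda$. The eigenvalues are separated and lie in a strip, so
$$\sum_\lambda\sup_{\zeta\in C_\lambda}\|R_0(\zeta)f\|^2\le C\|f\|^2,$$
and likewise for $R_0^*$.

Integrate the identity $R=R_0+R_0(b+bRb)R_0$ over the circles. The first term gives mutually orthogonal projections. By Lemma 8 and Cauchy–Schwarz,
$$\sum_\lambda|\langle P_\lambda f,g\rangle|\le C\|f\|\,\|g\|.$$
Together with completeness, this says that the root spaces form an unconditional, hence Riesz, basis of subspaces [GK, Ch. VI]. Choose an orthonormal basis in each.

**3 ⇒ 4.** Suppose there is a sequence of pairs of eigenvalues $\lambda\ne\mu$ with $|\lambda-\mu|\to0$. Let $u,v$ be normalized eigenfunctions. Put $X=\sqrt{\operatorname{Re}\lambda}\to\infty$ and $I_\varepsilon=\{|x|\le(1-\varepsilon)X\}$.

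The norms of $(H-X^2)u$ and $(H-X^2)v$ are bounded. So, up to an error $O(1/T)$, both functions are combinations of the $h_n$ with $|2n+1-X^2|\le T$. By the remark after (18), their norms outside $I_\varepsilon$ have upper limits that tend to 0 with $\varepsilon$.

On $I_\varepsilon$ put $p=(X^2-x^2)^{1/2}$ and $\mathcal E_y=(p^2|y|^2+|y'|^2)^{1/2}$. Then
$$|\mathcal E_y'|\le|p'/p|\,\mathcal E_y+|y''+p^2y|,\qquad |p'/p|+1/p\le C_\varepsilon/X.$$
Gronwall's inequality gives
$$\|y\|_{L^2(I_\varepsilon)}\le C_\varepsilon\bigl(X^{-1/2}\mathcal E_y(0)+\|(L-\lambda)y\|\bigr).\tag{19}$$
Taking $y=u$ and a fixed small $\varepsilon$, we find $\mathcal E_u(0)\ge c\sqrt X$.

The Wronskian $W=uv'-u'v$ satisfies $W'=(\lambda-\mu)uv$ and vanishes at infinity. So $|W(0)|\le|\lambda-\mu|$. Orthogonal projection in $\mathbb C^2$ gives a scalar $a$ such that
$$\mathcal E_{v-au}(0)=X|W(0)|/\mathcal E_u(0)\le C\sqrt X\,|\lambda-\mu|.$$
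By (19), $\|v-au\|_{L^2(I_\varepsilon)}\to0$ for each $\varepsilon$. Hence $a$ stays bounded and $\|v-au\|\to0$. But $P_\mu(v-au)=v$, so $\|P_\mu\|\to\infty$. ∎

### 5.3. Proof of (b)

By (18),
$$(B_n)_{jk}=\frac1\pi\int_0^\pi b(X\cos\theta)\bigl[\cos((j-k)\theta)+\cos(2S_n+(j+k)\theta)\bigr]d\theta+o(1).$$
We show that the second term tends to zero. It suffices to work on $[\varepsilon,\pi-\varepsilon]$.

Fix $T>0$. By (1) and dominated convergence, we may replace $b$ by its average $T^{-1}\int_0^Tb(\cdot+s/X)\,ds$ at a cost $o(1)$. This average has derivative at most $2MX/T$, while $S_n'=X^2\sin^2\theta$. Integration by parts bounds the term by $C_\varepsilon/T+o(1)$. Now let $T\to\infty$.

Thus the entries of every limit $B$ depend only on $j-k$. So $D+B$ is the operator $1-2i\partial_\theta+\beta(\theta)$ on the circle, for some $\beta\in L^\infty$. Let $\beta_0$ be the mean of $\beta$. Multiplication by $\exp\bigl(\frac i2\int_0^\theta(\beta-\beta_0)\bigr)$ conjugates this operator to $D+\beta_0$, whose eigenvalues are simple.

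Infinitely many multiple eigenvalues of $L$ would produce a multiple eigenvalue of a limit operator. So would a sequence of pairs of distinct eigenvalues at distance tending to zero. Neither can therefore occur. ∎

### 5.4. Proof of (c)

The following potentials play the role of the abstract $2\times2$ blocks of [AM]. Put
$$\psi_n=h_n+ih_{n+1},\qquad b_n=\overline{\psi_n}/\psi_n,\qquad A_n=H-(2n+2).$$
Consecutive Hermite functions have no common zero. So $b_n$ is smooth, $|b_n|=1$, and $b_n(-x)=\overline{b_n(x)}$. Since $A_n\psi_n=-\overline{\psi_n}$, we have
$$(A_n+b_n)\psi_n=0,\qquad\int\psi_n^2=0,\qquad(A_n+b_n)\overline{\psi_n}=-\frac{4ih_nh_{n+1}}{\psi_n}.\tag{20}$$

The last function has norm at least $\sqrt2$. Indeed, $\int xh_nh_{n+1}=\sqrt{(n+1)/2}$ and $\int x^2|h_nh_{n+1}|\le n+1$. Cauchy–Schwarz gives $\int|h_nh_{n+1}|\ge\frac12$. A second application, with $\|\psi_n\|=\sqrt2$, gives the claim.

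Since $\psi_n\to0$ uniformly, we can choose a sequence $n\to\infty$ and even cutoffs $\chi_n\in C_c^\infty$, $0\le\chi_n\le1$, with the following properties. Their supports are disjoint, avoid $[-1,1]$ and escape to infinity, and $\int_{\chi_n\ne1}|\psi_n|^2\to0$. Set
$$b=\sum_n\chi_nb_n.$$
Then $b$ is smooth, $\|b\|_\infty=1$, and $b(-x)=\overline{b(x)}$.

For $0\le t\le1$, an eigenfunction $u$ of $H+tb$ cannot vanish identically on $[-1,1]$. So its eigenvalue $\lambda$ satisfies
$$\|(H-\lambda)u\|=\|tbu\|<\|u\|.$$
The spectrum therefore stays in the disjoint open discs $|\lambda-(2j+1)|<1$. By continuity in $t$, each disc contains exactly one eigenvalue of $L$, and it is simple. It is real because of the symmetry of $b$.

Along the chosen sequence, $(A_n+b)\psi_n\to0$. By Lemma 8, $L$ has an eigenvalue $\lambda=2n+2+o(1)$. Its normalized eigenfunction $u$ satisfies $(A_n+b)u\to0$, so $\|A_nu\|\le1+o(1)$.

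Write $u=\alpha\psi_n+\beta\overline{\psi_n}+u^\perp$, with $u^\perp$ orthogonal to $h_n$ and $h_{n+1}$. We have $|A_n|=1$ on the span of these two functions, and $|A_n|\ge3$ on its complement. Hence $A_nu^\perp\to0$ and $u^\perp\to0$. The last identity in (20) then forces $\beta\to0$. Therefore $\int u^2\to0$.

Since $\bar u$ is the corresponding eigenfunction of $L^*$,
$$\|P_\lambda\|=\Bigl|\int u^2\Bigr|^{-1}\longrightarrow\infty .$$
So condition 3 fails. ∎
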